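\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Laman-type theorems in three-dimensional normed spaces]{Laman-type theorems for bar-joint frameworks in three-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C25, 52A21, 05B35}
\keywords{bar-joint framework, infinitesimal rigidity, normed space, analytic norm, spanning tree}

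\begin{abstract}
We determine the isostatic graphs for every three-dimensional non-Euclidean normed space whose norm is real analytic away from the origin. If the space has finitely many linear isometries, they are the $(3,3)$-tight graphs, so that the Maxwell-Laman counts are sufficient as well as necessary. Otherwise they are the edge-disjoint unions of a spanning Laman graph and a spanning tree. No genericity is required of the norm. The first characterisation extends to every $C^\infty$ norm with one positively curved point that has no infinitesimal symmetry, and the second to every non-Euclidean $C^\infty$ norm of revolution. Finally, we show that the analogue of the first characterisation is false in each dimension $d\geq 15$.
\end{abstract}

\maketitle

\section{Introduction.}

A graph is generically isostatic in the Euclidean plane precisely when it is $(2,3)$-tight. This is the theorem of Pollaczek-Geiringer \cite{pol} and Laman \cite{lam}. In Euclidean $3$-space the corresponding counts are necessary, but the double-banana graph shows that they are not sufficient.

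The study of other norms was begun by Kitson and Power \cite{kit-pow}. They proved that the isostatic graphs of the non-Euclidean $\ell^q$ planes are the $(2,2)$-tight graphs, and proposed $(d,d)$-tightness as the answer for $\ell^q$ norms in dimension $d$. Kitson and Schulze \cite{kit-sch} introduced the rigidity matrix of an arbitrary normed space and obtained necessary Maxwell-Laman counts from it. When there are only finitely many linear isometries, these counts say that an isostatic graph is $(d,d)$-tight. They asked whether the counts are sufficient, and suggested that three dimensions may be more tractable for non-Euclidean norms than for the Euclidean one.

In the plane the question was settled by Kitson \cite{kit} for polyhedral norms and by Dewar \cite{dew} for all norms. Analytic normed planes also have a complete theory of global rigidity \cite{dhn}. In dimension three, the published characterisations known to us concern spaces which split off a line. Dewar and Kitson \cite{dew-kit} treated a large class of cylindrical spaces $Y\oplus_\infty\bR$ and, using work of Cros et al.\ \cite{cros}, the conical space $\ell^2_2\oplus_1\bR$. For smooth norms there are results on special classes of graphs, such as graphs of small degree and triangulated surfaces \cite{ckks,dkn}.

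In this paper we solve the three-dimensional problem for all non-Euclidean analytic norms (Theorem~\ref{thm:main}). Exactly two answers occur. If the group of linear isometries is finite, then a graph is isostatic if and only if it is $(3,3)$-tight. If the group is infinite, then a graph is isostatic if and only if it is the edge-disjoint union of a spanning $(2,3)$-tight graph and a spanning tree. This is also the answer found in \cite{dew-kit} for the circular cylinder.

Section~\ref{sec:counts} recalls the necessary conditions. In Section~\ref{sec:models} we show that the support functionals in the rigidity matrix may be exchanged for any polynomial map which annihilates the polynomial vector fields tangent to the spheres. This makes the problem algebraic. Section~\ref{sec:finite} treats norms without rotational symmetry. As in Euclidean space, the difficulty is to add a vertex of degree five. We slide this vertex along the line through two of its neighbours, and show that a flex which survives the sliding forces the norm to have an infinitesimal symmetry. Norms of revolution are treated in Section~\ref{sec:rev}, by an analysis of complex poles.

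Finally, in Section~\ref{sec:final}, we deduce the classification and give an analytic norm in each dimension $d\geq15$, with finitely many linear isometries, for which the Maxwell-Laman counts are not sufficient. Polyhedral norms, and the dimensions $4\leq d\leq14$, are not settled here.

\section{Maxwell counts in three dimensions.}
\label{sec:counts}

Let $X=(\bR^3,N)$ be a normed space. We identify linear functionals with vectors by means of the dot product, which we extend bilinearly to $\bC^3$. The norm is called $C^\infty$, or {\em analytic}, if it has this property on $X\setminus\{0\}$. Unless stated otherwise, norms are $C^\infty$ and graphs are finite and simple. We write $\varphi=\nabla N$ and let $H$ be the Hessian of $N^2/2$. A point $x\neq0$ is {\em positively curved} if $\det H(x)\neq0$. Such points exist: at a minimum of $N$ on the Euclidean unit sphere, $H$ is positive definite.

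For a graph $G=(V,E)$ and an injective placement $p\in X^V$, the {\em rigidity matrix} \cite{kit-sch} has a row for each edge $vw$, namely the functional
\[ u\mapsto \varphi(p_v-p_w)\cdot(u_v-u_w),\qquad u\in X^V.\]
Its kernel consists of the {\em infinitesimal flexes}, or simply flexes. The Lie algebra of the group of linear isometries is
\[\fg=\{A:\varphi(x)\cdot Ax=0\text{ for all }x\neq0\},\]
and the {\em trivial} flexes are those of the form $u_v=Ap_v+b$ with $A\in\fg$ and $b\in X$ (see \cite[\S2.3]{kit-lev}).

\begin{definition}
A graph is {\em independent} in $X$ if it has a placement for which the rows of the rigidity matrix are independent. It is {\em rigid} in $X$ if it has a placement with only trivial flexes, and {\em isostatic} in $X$ if it has a placement with both properties.
\end{definition}

The group of linear isometries is compact, and hence conjugate to a subgroup of $O(3)$. Thus $\dim\fg\in\{0,1,3\}$. The value $0$ means that the group is finite, and the value $3$ that $X$ is Euclidean. If $\dim\fg=1$ we call $N$ a {\em non-Euclidean norm of revolution}, and choose coordinates $(x,y,z)$ in which $\fg$ is spanned by the vector field $(-y,x,0)$.

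\begin{definition}
A loopless multigraph is {\em $(k,\ell)$-sparse} if $|E'|\leq k|V'|-\ell$ for every subgraph $(V',E')$ with $E'\neq\emptyset$. It is {\em $(k,\ell)$-tight} if, in addition, $|E|=k|V|-\ell$. A {\em splitting} is a partition of the edges into a $(2,3)$-sparse set $L$ and a forest $T$.
\end{definition}

By \cite{nash}, a multigraph is $(d,d)$-sparse if and only if it is a union of $d$ forests. By Laman's theorem, the rows of a generic Euclidean rigidity matrix in the plane are independent if and only if the graph is $(2,3)$-sparse.

\begin{lemma}
\label{lem:nec}
Let $G$ be independent in $X$. Then $G$ is $(3,3)$-sparse. If $\dim\fg=1$, then $G$ has a splitting.
\end{lemma}

\proof
The first statement holds because translations are flexes of every subgraph. If $\dim\fg=1$, then $\varphi(x,y,z)$ is a linear combination of $(x,y,0)$ and $(0,0,1)$. The exterior product of the rows is multilinear, so each row can be replaced by one of these two parts without losing independence. The rows of the first kind are rows of a planar Euclidean rigidity matrix, and those of the second kind are rows of an incidence matrix.
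\endproof

Suppose $|V|\geq2$. If $\dim\fg=1$ and all joints lie on a vertical line, then every horizontal velocity field is a flex, so the placement has non-trivial flexes. For all other placements in a non-Euclidean space the trivial flexes have dimension $3+\dim\fg$. Hence $G$ is isostatic if and only if it is independent and
\begin{equation}
\label{eq:count}
|E|=3|V|-3-\dim\fg,
\end{equation}
and $G$ is rigid if and only if it has an isostatic spanning subgraph. It is therefore enough to characterise independence.

\section{Polynomial models for smooth norms.}
\label{sec:models}

All polynomial maps $\bR^3\to\bR^3$ below are homogeneous. Such a map is {\em primitive} if its components have no common factor. In this case it has only finitely many zeros in the complex projective plane $\bP^2$. A smooth function is {\em flat} at a point if its Taylor series there is zero. We often use the fact that the ring of formal power series is an integral domain.

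\subsection{Tangent vector fields.}

\begin{definition}
A polynomial vector field $U$ is {\em tangent at $x_0\neq0$} if $\varphi\cdot U$ is flat at $x_0$. We write $r(x_0)$ for the dimension of the span of these fields over the field of rational functions. A polynomial map $n$ is {\em admissible at $x_0$} if $n\cdot U=0$ for every $U$ which is tangent at $x_0$.
\end{definition}

\begin{lemma}
\label{lem:ranktwo}
We have $r(x_0)\leq2$, with equality if and only if $n\times\varphi$ is flat at $x_0$ for some primitive $n$. In this case,
\begin{enumerate}[(i)]
\item $U$ is tangent at $x_0$ if and only if $n\cdot U=0$, so that $n$ is admissible and is unique up to a scalar, and,
\item if $\deg n\geq1$, then $\det Dn$ is non-zero as a polynomial if and only if $\det H$ is not flat at $x_0$.
\end{enumerate}
\end{lemma}

\proof
If $U_1,U_2$ are independent and tangent at $x_0$, then $(U_1\times U_2)\times\varphi$ is flat there. Dividing $U_1\times U_2$ by the greatest common factor of its components gives $n$. Conversely, suppose $n\times\varphi$ is flat at $x_0$. Since $\varphi(x_0)\neq0$, we have an identity of Taylor series $n=\lambda N\varphi$ with $\lambda\neq0$. This gives $(i)$ and $r(x_0)=2$. Let $\delta=\deg n$. Euler's identity gives $Hx=N\varphi$ and $x\cdot\nabla\lambda=(\delta-1)\lambda$. Hence $Dn=H(\lambda I+x\,\nabla\lambda^{T})$ and $\det Dn=\delta\lambda^3\det H$, which proves $(ii)$.
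\endproof

The category argument in the next proof follows the classical one of Corominas and Sunyer Balaguer \cite{cor}.

\begin{lemma}
\label{lem:const}
If $r=2$ throughout a connected open set $C\subseteq X\setminus\{0\}$, then $n\times\varphi=0$ on $C$ for a single primitive $n$. If $C=X\setminus\{0\}$, then $\deg n$ is odd.
\end{lemma}

\proof
For $x\in C$ let $n_x$ be the map of Lemma~\ref{lem:ranktwo}, taken up to scalars. Each level set of $x\mapsto n_x$ is closed in $C$. So is $E_k=\{x:\deg n_x\leq k\}$, since it consists of the points at which $m\times\varphi$ is flat for some $m$ in the unit sphere of the space of maps of degree $k$.

We claim that $n_x$ is constant on any open ball $B\subseteq E_k$. Take $k$ minimal, and let $x_1\in B$ have $\deg n_{x_1}=k$. For sufficiently large $l$, the linear equations
\begin{equation}
\label{eq:jets}
\partial^\gamma(m\times\varphi)(x)=0,\qquad |\gamma|\leq l,
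\end{equation}
for a map $m$ of degree $k$ have a one-dimensional solution space at $x=x_1$. For $x$ near $x_1$ the solution space has dimension at most one, and it contains a non-zero $m_x$ with $m_x\times\varphi$ flat at $x$. So we may choose $m_x$ to depend smoothly on $x$. Differentiate \eqref{eq:jets}, with $m=m_x$, with respect to $x$. By flatness, each partial derivative of $x\mapsto m_x$ again solves \eqref{eq:jets}. Thus the line $\bR m_x$ is constant near $x_1$. The level set of $n_{x_1}$ is therefore open as well as closed in $B$, and the claim follows.

Let $Y$ be the closed subset of $C$ consisting of the points near which $n_x$ is not constant. If $Y\neq\emptyset$, then Baire's theorem gives an integer $k$ and an open ball $B\subseteq C$ with $\emptyset\neq B\cap Y\subseteq E_k$. On each component of $B\setminus Y$ the map $n_x$ is constant, and it has the same value at a boundary point in $B\cap Y$. Hence $B\subseteq E_k$, contradicting the claim. So $n_x=n$ is constant on $C$.

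If $C=X\setminus\{0\}$, then $n=\lambda\varphi$ for a continuous function $\lambda$ which vanishes only on finitely many lines. Thus $\lambda$ has constant sign off these lines. As $\varphi$ is odd, so is $n$.
\endproof

\subsection{Transfer of independence.}

\begin{proposition}
\label{prop:transfer}
Let $N$ be $C^\infty$ near $x_0$, and let $G=(V,E)$ be a graph. For each edge $e$ let $n_e$ be admissible at $x_0$. If the functionals
\[u\mapsto n_e(p_v-p_w)\cdot(u_v-u_w),\qquad e=vw\in E,\]
are independent for some $p\in(\bC^3)^V$, then $G$ is independent in $X$.
\end{proposition}

\proof
Choose coordinates $(s,y)\in\bR\times\bR^2$ with $x_0=(1,0)$, and let $F(y)$ be the Taylor series of $\varphi(1,y)$ at $0$. By homogeneity, $U$ is tangent at $x_0$ if and only if $F(y)\cdot U(1,y)=0$. Take indeterminates $s_v,y_v$, generating a field $K$ over $\bR$, and put $p_v=(s_v,\eps y_v)$. For $e=vw$ write $s_e=s_v-s_w$, and similarly $y_e$ and $p_e$. By hypothesis, the rows with coefficient vectors $n_e(p_e)$ are independent over $K((\eps))$. We show that these vectors can be replaced by $F(\eps y_e/s_e)$, one edge at a time, while a fixed maximal minor remains non-zero.

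Suppose that this fails at the edge $e=vw$. Expanding the minor along its row gives a vector of cofactors $\Xi\in K[[\eps]]^3$ with
\[n_e(p_e)\cdot\Xi\neq0,\qquad F(\eps y_e/s_e)\cdot\Xi=0.\]
Use $s_e,y_e$ as variables in place of $s_v,y_v$, and let $K_0$ be the field generated by the remaining variables. The denominators in $\Xi$ are products of the $s_f$ with $f\neq e$. Since $G$ is simple, each such $s_f$ is invertible in $K_0[[s_e,y_e]]$. Thus we may expand $\Xi=\sum_{\mu\geq0}\Xi_\mu$, where $\Xi_\mu$ is a homogeneous polynomial of degree $\mu$ in $(s_e,y_e)$ with coefficients in $K_0[[\eps]]$.

Every coefficient of $F(\eps y_e/s_e)$ is homogeneous of degree zero in $(s_e,y_e)$. Therefore $F(\eps y_e/s_e)\cdot\Xi_\mu=0$ for each $\mu$. Write $\Xi_\mu=U_\mu(s_e,\eps y_e)$, where $U_\mu$ is a polynomial vector field over $K_0((\eps))$. Comparing the coefficients of the monomials in $y_e/s_e$ gives $F(y)\cdot U_\mu(1,y)=0$. This is a system of linear equations, with real coefficients, for the finitely many coefficients of $U_\mu$. So $U_\mu$ is a $K_0((\eps))$-linear combination of fields tangent at $x_0$. Admissibility gives $n_e(p_e)\cdot\Xi_\mu=0$ for all $\mu$, a contradiction.

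When all rows have been replaced, the minor is a non-zero series in $\eps$. Give the indeterminates real values, with the $s_v$ distinct, for which it remains non-zero. Up to sign, it is then the Taylor series at $\eps=0$ of a maximal minor of the rigidity matrix of $(G,p)$. This minor is non-zero for some small $\eps$.
\endproof

\section{Norms without rotational symmetry.}
\label{sec:finite}

\subsection{Non-degenerate models.}

\begin{definition}
A polynomial map $n$ is {\em non-degenerate} if it is primitive of degree $\delta\geq3$, the polynomial $\det Dn$ is non-zero, and no non-zero linear map $A$ satisfies $n(x)\cdot Ax=0$ identically.
\end{definition}

\begin{lemma}
\label{lem:model}
Suppose $X$ has a positively curved point at which no non-zero linear vector field is tangent. Then some non-degenerate map is admissible at some point.
\end{lemma}

\proof
Let $\Omega$ be the set of points at which $\det H$ is not flat and no non-zero linear field is tangent. Both conditions are witnessed by jets of finite order, so $\Omega$ is open. Let $C$ be a component of $\Omega$.

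Suppose $r=2$ on $C$, and let $n$ be given by Lemma~\ref{lem:const}. By Lemma~\ref{lem:ranktwo}, $n$ annihilates no non-zero linear field, so it is not constant, and $\det Dn\neq0$. At a non-zero boundary point of $C$ the function $n\times\varphi$ is flat, so the same lemma places this point in $\Omega$. Hence $C=X\setminus\{0\}$ and $\deg n$ is odd. A linear $n$ would annihilate the linear fields $c\times n$. Thus $\deg n\geq3$ and $n$ is non-degenerate.

If $r(x_0)=0$ for some $x_0\in C$, take $n=(x_1^3,x_2^3,x_3^3)$.

Suppose finally that $r(x_0)=1$ for some $x_0\in C$. The tangent fields are then the multiples of one primitive field $U$, and $\deg U\geq2$. Put $n=U\times Q$, where $Q$ is a general quadratic map. This is admissible. At each point where $U\neq0$, the equation $n=0$ imposes two linear conditions on $Q$. So $n$ has finitely many zeros in $\bP^2$, and is primitive. If $n\cdot Ax=0$, then $U\times Ax$ is parallel to $n$ and has smaller degree, so it vanishes. As $U$ is primitive and $\deg U\geq2$, it follows that $A=0$.

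It remains to find one $Q$ with $\det Dn\neq0$. Choose $x$, $y_1$ and the value $Q(x)$ so that the functional $f(y)=\det(U(x),DU(x)y,Q(x))$ is non-zero at $y_1$. Note that $f(y)=U(x)\cdot Dn(x)y$. Let $x,y_2$ be a basis of $\ker f$. The vector $Dn(x)y_1$ lies outside the plane $U(x)^\perp$, while $Dn(x)x$ is a non-zero vector in this plane. By choosing $DQ(x)y_2$ we can make $Dn(x)y_2$ any vector of the plane. Hence $Dn(x)$ can be made invertible.
\endproof

\subsection{Sliding a vertex along a line.}

Fix a non-degenerate map $n$. Until the end of Proposition~\ref{prop:sparse} we work over $\bC$, and rows and flexes are formed with $n$ in place of $\varphi$. Vectors are {\em generic} if their coordinates are algebraically independent over the field generated by the coefficients of $n$. Note that $n(x)\cdot c$ is a non-zero polynomial for each $c\neq0$, so the values of $n$ at three generic vectors are independent.

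\begin{lemma}
\label{lem:planes}
Let $e,b,b'$ be generic, and let $\Pi$ and $\Pi'$ be the planes spanned by $e,b$ and by $e,b'$.
\begin{enumerate}[(i)]
\item The set $n(\Pi)$ spans $\bC^3$.
\item Let $L:\Pi\to\bC^3$ and $L':\Pi'\to\bC^3$ be linear, with $n(x)\cdot Lx=0$ on $\Pi$ and $n(x)\cdot L'x=0$ on $\Pi'$. If $Le=L'e$, then $L=L'=0$.
\end{enumerate}
\end{lemma}

\proof
$(i)$ Since $\det Dn\neq0$, the vector $c=n(e)\times n(b)$ is generic. The linear system defined by $n$ has no fixed component and maps $\bP^2$ dominantly to $\bP^2$. By Bertini's theorem, the curve $n(x)\cdot c=0$ is reduced and irreducible of degree $\delta$. So it does not contain the line determined by $\Pi$.

$(ii)$ The map $n$ has no zero on $\Pi\setminus\{0\}$, so it defines a surjection $\cO^3\to\cO(\delta)$ of bundles on the projective line. Its kernel splits as $\cO(-\mu_1)\oplus\cO(-\mu_2)$, with $\mu_1\leq\mu_2$ and $\mu_1+\mu_2=\delta$. By $(i)$ we have $\mu_1\geq1$, and $\delta\geq3$ gives $\mu_2\geq2$. Consequently a non-zero $L$ as in the statement is injective and unique up to a scalar. The same is true of $L'$.

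Suppose one of $L,L'$ is non-zero. Then $Le=L'e\neq0$. By uniqueness, the point $[Le]\in\bP^2$ is a rational function of $(e,b)$. It takes the same value at $(e,b')$, so it is a rational function of $[e]$ alone. Represent this function by a primitive polynomial map $U$. Then $n\cdot U=0$. The restriction of $U$ to a generic plane is primitive and is parallel to an injective linear map. Thus $U$ is linear, contradicting non-degeneracy.
\endproof

Given points $a_i$ and velocities $\alpha=(\alpha_i)$ in $\bC^3$, we say that $\alpha$ {\em extends} to a point $p$ if there is a vector $w$ such that
\begin{equation}
\label{eq:star}
n(p-a_i)\cdot(w-\alpha_i)=0\qquad\text{for all }i.
\end{equation}
Placing a new vertex on a line through its neighbours is the classical device for Henneberg moves \cite{tay-whi}. Here we use all positions on the line at once.

\begin{lemma}
\label{lem:slide}
Let $a_0,a_1,a_2,a_3,e$ be generic. If $(\alpha_0,\ldots,\alpha_3)$ extends to $a_0+te$ for infinitely many $t$, then $\alpha_1=\alpha_2=\alpha_3$ and $n(e)\cdot(\alpha_1-\alpha_0)=0$.
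\end{lemma}

\proof
We may assume $\alpha_0=0$. Put $b_i=a_0-a_i$ and $S=n(e)^\perp$. For $t\neq0$, the equations \eqref{eq:star} say that $w\in S$ and
\begin{equation}
\label{eq:slide}
n(te+b_i)\cdot w=n(te+b_i)\cdot\alpha_i,\qquad i=1,2,3.
\end{equation}
The triples $(x_1,x_2,x_3)$ for which the $n(x_i)$ annihilate a common non-zero vector of $S$ form a set of dimension at most $1+6$. Its translates by multiples of $(e,e,e)$ fill a set of dimension at most $8$, which misses the generic triple $(b_1,b_2,b_3)$. So \eqref{eq:slide}, as a system for $w\in S$, has rank two for every $t\in\bC$. Its augmented determinant has infinitely many zeros. Hence there is a unique solution $w(t)$ for every $t$, and $w(t)$ is rational without poles, that is, polynomial.

Suppose $w(t)$ has degree $k\geq2$ and leading coefficient $w_k$. Since $n(e)\cdot w(t)=0$, the coefficient of $t^{\delta-1+k}$ in \eqref{eq:slide} gives $Dn(e)b_i\cdot w_k=0$. But the three vectors $Dn(e)b_i$ are a basis, a contradiction. So $w(t)=w_0+tw_1$.

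Define $L_i$ on the span of $e,b_i$ by $L_ie=w_1$ and $L_ib_i=w_0-\alpha_i$. By \eqref{eq:slide} and homogeneity, $n(x)\cdot L_ix=0$ on this plane. Lemma~\ref{lem:planes}$(ii)$ gives $L_i=0$, so $\alpha_i=w_0\in S$.
\endproof

\begin{corollary}
\label{cor:four}
If $a_0,\ldots,a_3$ are generic and $\alpha$ is not constant, then $\alpha$ fails to extend to almost every point.
\end{corollary}

\proof
Otherwise the augmented determinant of \eqref{eq:star} vanishes identically in $p$. Then Lemma~\ref{lem:slide} applies with each of the four points as $a_0$, and any three of the $\alpha_i$ are equal.
\endproof

\subsection{Vertices of degree five.}

We first treat the complete graph. The derivative of a determinant is computed below by pairing a stress with a flex, as in the theory of pure conditions \cite{whi-whi}.

\begin{lemma}
\label{lem:K6}
The rows of $K_6$ are independent at generic points.
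\end{lemma}

\proof
The rows of $K_4$ are independent, as one sees by adding one vertex at a time. Since $K_4$ has a non-constant flex, Corollary~\ref{cor:four} shows that the rows of $K_5$ are independent. At generic points $a_1,\ldots,a_5$, its flexes therefore have dimension two modulo constants.

Let $e=a_2-a_1$, let $a_6$ be a generic point of the line $a_1a_2$, and write $a_6-a_i=s_ie$ for $i=1,2$. With suitable signs, the rows of the collinear triangle satisfy
\begin{equation}
\label{eq:stress}
s_1^{-\delta}R_{61}-s_2^{-\delta}R_{62}-R_{21}=0.
\end{equation}
Not every flex of $K_5$ extends to $a_6$. Indeed, otherwise Lemma~\ref{lem:slide} would give $\alpha_3=\alpha_4=\alpha_5$ for every flex, and the edges from $a_1,a_2$ to these three points would make $\alpha$ constant. Thus, after factoring out constants, the $15\times15$ matrix of $K_6$ has corank exactly one. Let $(\alpha_1,\ldots,\alpha_6)$ span its kernel, normalised by $\alpha_6=0$.

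Suppose the determinant of this matrix vanishes for all placements. At a matrix of corank one, the derivative of the determinant is a non-zero multiple of the derivative of the matrix paired with the left and right kernel vectors. Moving $a_6$ in a direction $y$ and using \eqref{eq:stress}, we obtain
\[Dn(e)y\cdot(\alpha_1/s_1-\alpha_2/s_2)=0\qquad\text{for all }y.\]
Hence $\alpha_i=s_ic$ for $i=1,2$, where $c$ lies in $S=n(e)^\perp$.

Fix $a_1,a_2,a_6$. By Lemma~\ref{lem:planes}$(i)$, the vectors $n(x-a_1)$, $n(x-a_2)$, $n(x-a_6)$ are independent for generic $x$. So for each $c\in S$ the velocities $s_1c,s_2c,0$ at these three points extend to a unique velocity $\zeta_c(x)$ at $x$. It is rational in $x$ and linear in $c$. Put
\[f_c(x,x')=n(x-x')\cdot(\zeta_c(x)-\zeta_c(x')).\]
We have shown that, for generic $a_3,a_4,a_5$, there is a non-zero $c\in S$ for which $f_c$ vanishes on all three pairs. Let $c_1,c_2$ be a basis of $S$. Either $f_{c_2}=0$, or the ratio $g=f_{c_1}/f_{c_2}$ satisfies $g(a_3,a_4)=g(a_3,a_5)=g(a_4,a_5)$ identically and so is constant. In both cases $f_c=0$ identically for a fixed $c\neq0$.

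Letting $x'$ tend to $x$ in a direction $y$ gives $n(y)\cdot D\zeta_c(x)y=0$. By non-degeneracy, $\zeta_c$ is constant. Its defining equations then force this constant to equal both $0$ and $s_1c$, a contradiction.
\endproof

\begin{proposition}
\label{prop:five}
Let $a_1,\ldots,a_5$ be generic, and let $W$ be any two-dimensional subspace of $(\bC^3)^5$ modulo constants. Suppose that no four of the five velocities agree throughout $W$. Then, for almost every $p$, no non-zero element of $W$ extends to $p$.
\end{proposition}

\proof
Choosing representatives for $W$, we regard \eqref{eq:star} as a square system on $\bC^3\oplus W$. Suppose its determinant vanishes for all $p$. Put
\[\sigma_{ij}(\alpha)=n(a_i-a_j)\cdot(\alpha_i-\alpha_j).\]
If every $\sigma_{ij}$ vanishes on $W$, then $W$ is the space of flexes of $K_5$, and Lemma~\ref{lem:K6} is contradicted.

Whenever $\sigma_{ij}$ is non-zero on $W$, let $\alpha^{ij}$ span its kernel. At all but finitely many points of the line $a_ia_j$, some non-zero element of $W$ extends. The $i$-th and $j$-th equations show that this element is a multiple of $\alpha^{ij}$. By Lemma~\ref{lem:slide}, we may represent $\alpha^{ij}$ by a vector supported on $\{i,j\}$, both of whose entries are annihilated by $n(a_i-a_j)$.

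After relabelling, $\alpha^{12}$ is defined and $\alpha^{12}_1\neq0$. Any three of the vectors $n(a_1-a_j)$ are independent, and $n(a_1-a_2)$ annihilates $\alpha^{12}_1$. So we may assume that $\sigma_{13}(\alpha^{12})$ and $\sigma_{14}(\alpha^{12})$ are non-zero. Then $\alpha^{12},\alpha^{13}$ is a basis of $W$, and $\alpha^{14}=\lambda\alpha^{12}+\mu\alpha^{13}$ with $\mu\neq0$. This holds for the chosen representatives, since all three vanish at $a_5$. Evaluating at $a_3$ shows that $\alpha^{13}$ is supported on $\{1\}$.

By the hypothesis on $W$ we must have $\alpha^{12}_2\neq0$. The same argument now gives a non-zero element of $W$ supported on $\{2\}$. Thus $W$ has a basis $(c_1,0,0,0,0)$, $(0,c_2,0,0,0)$. In this basis the determinant is, up to sign,
\[\bigl(n(p-a_1)\cdot c_1\bigr)\bigl(n(p-a_2)\cdot c_2\bigr)\det\bigl(n(p-a_3),n(p-a_4),n(p-a_5)\bigr).\]
None of these factors vanishes identically, a contradiction.
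\endproof

\subsection{Sufficiency of the counts.}

For the induction we allow {\em free edges}, whose rows are formed with a generic vector in place of $n(p_v-p_w)$, as in Whiteley's frames \cite{whi}. The other edges are called {\em ordinary}.

\begin{proposition}
\label{prop:sparse}
Let $G$ be a $(3,3)$-sparse multigraph in which no two ordinary edges are parallel. Then the rows of $G$ are independent at generic points.
\end{proposition}

\proof
We use induction on $|V|$, the case $|V|=1$ being empty. By adding free edges we may assume that $G$ is $(3,3)$-tight. Then it has a vertex $v$ of degree $m\in\{3,4,5\}$. Let $v_1,\ldots,v_m$ be the other ends of the edges at $v$, with repetitions allowed. By induction, the flexes of $G-v$ have dimension $m-3$ modulo constants. Let $W$ be the space of their restrictions to $(v_1,\ldots,v_m)$, again modulo constants.

Call two vertices {\em locked} if every flex agrees on them. Let $G'$ be any multigraph on $V-v$ satisfying the hypotheses. A free edge joining two distinct locked vertices of $G'$ creates a dependence, so by induction it destroys sparsity. The two vertices therefore lie in a $(3,3)$-tight subgraph of $G'$. Tight subgraphs with a common vertex have a tight union. Hence every set of mutually locked vertices lies in a tight subgraph, possibly a single vertex.

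It follows that no four of the $v_i$ are mutually locked in $G-v$, since $G$ is sparse. We claim also that $\dim W=m-3$. The only other possibility is $m=5$ and $\dim W=1$. In that case, add to $G-v$ a free edge joining two of the $v_i$ which are not locked. The result $G'$ is independent, hence sparse, and all the $v_i$ are locked in it. They lie in a tight subgraph of $G'$, on $k$ vertices say. These vertices and $v$ span at least $(3k-4)+5>3(k+1)-3$ edges of $G$, a contradiction.

If $vv_i$ is ordinary, let $a_i=p_{v_i}$. If it is free, choose a new generic point $a_i$ and specialise the vector of this edge to $n(p_v-a_i)$. The points $a_1,\ldots,a_m$ are generic. For almost every $p_v$ the vectors $n(p_v-a_i)$ span $\bC^3$ and, by Corollary~\ref{cor:four} and Proposition~\ref{prop:five}, no non-zero element of $W$ extends to $p_v$. So $G$ has only constant flexes, and its $3|V|-3$ rows are independent. They remain so for generic data.
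\endproof

\begin{theorem}
\label{thm:finite}
Let $X$ be a three-dimensional space with a $C^\infty$ norm. Suppose $X$ has a positively curved point at which no non-zero linear vector field is tangent. Then a graph is independent in $X$ if and only if it is $(3,3)$-sparse.
\end{theorem}

\proof
Necessity is Lemma~\ref{lem:nec}. For sufficiency, apply Proposition~\ref{prop:sparse} to the map given by Lemma~\ref{lem:model}, and then apply Proposition~\ref{prop:transfer}.
\endproof

\section{Norms of revolution.}
\label{sec:rev}

We write points as $(q,z)$, where $q=(x,y)$, and put $\rho=x^2+y^2$. The main work is for the monomial model
\begin{equation}
\label{eq:mono}
(x,\;y,\;z^s/\rho^{\,j}),\qquad j\geq1,\quad s=2j+1,
\end{equation}
which is parallel to the gradient of the norm $(\rho^{\,j+1}+z^{2j+2})^{1/(2j+2)}$. We again work over $\bC$.

\subsection{The monomial model.}

Let $V'\subseteq V$ be finite sets. Each vertex has a horizontal velocity in $\bC^2$, and the vertices of $V'$ also have a vertical velocity. A {\em mixed graph} on $(V,V')$ is a loopless multigraph with three kinds of edges. The rows of {\em horizontal}, {\em vertical} and {\em oblique} edges are formed with the maps $(x,y,0)$, $(0,0,1)$ and \eqref{eq:mono} respectively. Vertical and oblique edges have both ends in $V'$, and no two oblique edges are parallel. A splitting $(L,T)$ of a mixed graph is required to have all horizontal edges in $L$ and all vertical edges in $T$.

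Consider a vertex $v\in V'$ of degree $m$, with $3\leq m\leq5$, at a variable position $(q,z)$. Let its neighbours have fixed generic positions, and velocities which depend linearly on a vector in a fixed space $W$ of dimension $m-3$. The rows at $v$ form a square matrix on $\bC^3\oplus W$. Let $\Delta$ be its determinant. Let the oblique edges at $v$ lead to the points $(q_i,z_i)$, $1\leq i\leq k$, and put
\[\rho_i=\rho(q-q_i),\qquad \psi_i=(z-z_i)^s/\rho_i^{\,j}.\]
By multilinearity,
\begin{equation}
\label{eq:expand}
\Delta=\sum_{J\subseteq\{1,\ldots,k\}}C_J(q)\prod_{i\in J}\psi_i,
\end{equation}
where $C_J$ is the determinant obtained by making the oblique edges in $J$ vertical and the other oblique edges horizontal.

\begin{lemma}
\label{lem:poles}
If $\Delta$ vanishes identically, then so does every $C_J$.
\end{lemma}

\proof
Suppose $C_J$ has $h$ horizontal rows. The columns of $v$ show that $C_J=0$ unless $2\leq h\leq m-1$. In particular $C_J=0$ if $|J|>3$. The part of $C_J$ of degree $h$ is a determinant in which the two horizontal columns of $v$ are proportional. Thus
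\[\deg C_J\leq h-1\leq4-|J|.\]
Also $C_J(q_i)=0$ for $i\notin J$, because a row vanishes there.

Use the coordinates $\xi,\eta=x\pm\sqrt{-1}\,y$, so that $\rho_i=(\xi-\xi_i)(\eta-\eta_i)$. By a Vandermonde argument, any $s+1$ or fewer of the polynomials $1,(z-z_1)^s,\ldots,(z-z_k)^s$ are linearly independent. So four of them are always independent. Five are dependent only if $s=3$, and then their relation is unique and has no zero coefficient.

{\em The terms with $|J|=3$.} Multiply \eqref{eq:expand} by $(\xi-\xi_1)^j(\eta-\eta_2)^j$ and evaluate at $(\xi_1,\eta_2)$. At this point we get $C_{12}+\sum_{i\geq3}C_{12i}\psi_i=0$ for all $z$. There are at most four terms, so every coefficient vanishes. By symmetry,
\begin{equation}
\label{eq:corner}
C_J(\xi_i,\eta_l)=0\qquad\text{for all distinct }i,l\in J.
\end{equation}
If $|J|=3$, these points are not collinear and $\deg C_J\leq1$. Hence $C_J=0$.

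{\em The terms with $|J|=2$.} The leading pole of \eqref{eq:expand} along the line $\Lambda=\{\xi=\xi_1\}$ now gives
\begin{equation}
\label{eq:line}
C_1+\sum_{i\geq2}C_{1i}\psi_i=0\qquad\text{on }\Lambda,\text{ for all }z.
\end{equation}
If $k\leq4$ or $s>3$, then $C_{12}$ vanishes on $\Lambda$. By symmetry it vanishes on four lines, and so $C_{12}=0$.

Let $k=5$ and $s=3$, and suppose $C_{12}\neq0$. By \eqref{eq:corner}, it defines the irreducible conic $\Gamma_2$ through $q_3,q_4,q_5,(\xi_1,\eta_2),(\xi_2,\eta_1)$. By \eqref{eq:line}, the restrictions to $\Lambda$ of $C_{12}/(\eta-\eta_2)$ and $C_{13}/(\eta-\eta_3)$ are non-zero and proportional. Thus $C_{13}$ defines the conic $\Gamma_3$ through $q_2,q_4,q_5,(\xi_1,\eta_3),(\xi_3,\eta_1)$, and the two conics have the same second point of intersection with the projective line $\Lambda$.

This is a condition on the generic points $q_i$ alone, so it persists when $q_3,q_4,q_5$ are specialised to general points of a general line $\Lambda'$. Both conics remain uniquely determined. Now $\Gamma_2$ contains $\Lambda'$, and its second point on $\Lambda$ is $\Lambda\cap\Lambda'$. But no three of the points defining $\Gamma_3$ are collinear, so $\Gamma_3$ meets $\Lambda'$ only in $q_4$ and $q_5$. This contradiction shows that $C_J=0$ whenever $|J|=2$.

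{\em The remaining terms.} We are left with $C_\emptyset+\sum_iC_i\psi_i=0$. There are at most five non-zero terms, since $C_\emptyset=0$ when $k=5$. If there is any non-zero term, then there are exactly five, so $k\geq4$ and $j=1$. Moreover $C_i=\gamma_i\rho_if$ for non-zero constants $\gamma_i$ and a non-zero rational function $f$. The $\rho_i$ are pairwise coprime, so $f$ is a polynomial, and $\deg f\leq1$. Since $C_i(q_l)=0$ for $l\neq i$, it vanishes at all the $q_l$. Thus $f=0$, a contradiction.
\endproof

\begin{proposition}
\label{prop:mixed}
If a mixed graph has a splitting, then its rows are independent at generic points.
\end{proposition}

\proof
We use induction on $|V|+|V'|$. If $|V'|\leq1$ this is Laman's theorem. If $|V|=2$ there are at most two edges, of different kinds, and the result is clear. So let $|V|\geq3$ and $|V'|\geq2$. After adding horizontal and vertical edges, we may assume that $L$ is $(2,3)$-tight on $V$ and that $T$ is a spanning tree of $V'$. The sum of the degrees in the mixed graph $G$ is then $4|V\setminus V'|+6|V'|-8$. Hence there is a vertex $v\notin V'$ of degree at most three, or a vertex $v\in V'$ of degree at most five.

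In the first case all edges at $v$ are horizontal, and the usual Henneberg argument applies \cite{tay-whi}. If $v$ has degree two, delete it and use induction. If it has degree three, then $L-v+ab$ is $(2,3)$-tight for two of its neighbours $a,b$. By induction $G-v+ab$, with $ab$ horizontal, is independent. Place $q_v$ at a general point of the line $q_aq_b$. A dependence among the rows of $G$ cannot involve the third edge at $v$, and so gives a dependence in $G-v+ab$.

In the second case, let $G^*$ be obtained by making each oblique edge at $v$ horizontal or vertical, according as it lies in $L$ or $T$. Let $vv_1,\ldots,vv_t$ be the vertical edges at $v$ in $G^*$. Row operations replace $vv_i$ by $v_1v_i$ for $i\geq2$. After this, $vv_1$ is the only row which involves the vertical velocity of $v$. Deleting it leaves a mixed graph on $(V,V'-v)$ with a splitting. By induction, $G^*$ is independent.

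In particular $G-v$ is independent. Let $W$ be a complement, in its space of flexes, to the four-dimensional space spanned by the translations and the horizontal rotation. Then $\dim W=\deg v-3$, and $G$ is independent if and only if the determinant $\Delta$ in \eqref{eq:expand} is non-zero. The corresponding determinant for $G^*$ is one of the $C_J$, and it is non-zero. Lemma~\ref{lem:poles} completes the proof.
\endproof

\subsection{General norms of revolution.}

\begin{theorem}
\label{thm:rev}
Let $X$ be a three-dimensional space with a non-Euclidean $C^\infty$ norm of revolution. Then a graph is independent in $X$ if and only if its edges can be partitioned into a $(2,3)$-sparse set and a forest.
\end{theorem}

\proof
Necessity is Lemma~\ref{lem:nec}. Let $G$ have a splitting $(L,T)$. The rotation field is tangent at every point, so $r\geq1$. If $r(x_0)=1$ at some point, then $(x,y,0)$ and $(0,0,1)$ are both admissible there. Assign them to the edges of $L$ and $T$ respectively, and apply Laman's theorem and Proposition~\ref{prop:transfer}.

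Otherwise Lemma~\ref{lem:const} gives a primitive admissible map $n$ parallel to $\varphi$. It suffices to show that the rows formed with $n$ are independent at some complex placement. Since $n$ annihilates the rotation field, $n=(gx,gy,f)$ for coprime polynomials $f,g$. The ratio $f/g$ is invariant under rotations and homogeneous of degree one. Thus
\[f/g=z\,R(z^2/\rho)\]
for a rational function $R$. It has no pole at $0$, because $\varphi(1,0,0)$ has non-zero first coordinate. If $R$ were a constant $c$, then $\rho+cz^2$ would be constant on the unit sphere and $X$ would be Euclidean. Two cases remain.

Suppose $R$ is a polynomial of degree $j\geq1$. Divide each row by its value of $g$. Multiply all heights $z_v$ by $\lambda$, divide the vertical columns by $\lambda^{2j+1}$, and let $\lambda\to\infty$. Up to a scaling of the vertical columns, the limit is the matrix of the model \eqref{eq:mono}. Its rows are independent by Proposition~\ref{prop:mixed}.

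Suppose $R$ has a pole $\tau\in\bC\setminus\{0\}$. Choose the points $q_v$ generically, and for $e=vw$ write $\rho_e=\rho(q_v-q_w)$ and $z_e=z_v-z_w$. As $T$ is a forest, we can choose complex heights with $z_e^2=\tau\rho_e$ for all $e\in T$, and with a generic height at one vertex of each component. Then $g=0$ and $f\neq0$ on the edges of $T$, so their rows are vertical.

We claim that $g\neq0$ on each $e\in L$. Otherwise $z_e^2=\tau'\rho_e$ for a pole $\tau'$ of $R$. The ends of $e$ then lie in one component of $T$, and we obtain a linear relation with constant coefficients among the functions $\sqrt{\rho_{e'}}$, where $e'$ runs over the cycle in $T+e$. This is impossible, because the polynomials $\rho_{e'}$ are square-free and pairwise coprime. So the matrix is block triangular, and its diagonal blocks are, up to row scaling, the generic planar rigidity matrix of $L$ and the incidence matrix of $T$. Its rows are therefore independent.
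\endproof

\begin{remark}
Theorem~\ref{thm:rev} also holds for all the mixed norms $(\rho^{t/2}+|z|^t)^{1/t}$, with $1<t<\infty$ and $t\neq2$, which were studied in \cite{ckks}. If $t$ is an even integer, the norm is analytic. If not, then $z^{t-1}/\rho^{t/2-1}$ is not a rational function, so $r(1,0,1)=1$. The first paragraph of the proof then applies, since Proposition~\ref{prop:transfer} needs smoothness only near one point.
\end{remark}

\section{Analytic norms.}
\label{sec:final}

\subsection{The classification in dimension three.}

\begin{theorem}
\label{thm:main}
Let $X$ be a three-dimensional non-Euclidean space with an analytic norm, and let $G$ be a graph with at least two vertices.
\begin{enumerate}[(i)]
\item If $X$ has finitely many linear isometries, then $G$ is isostatic in $X$ if and only if it is $(3,3)$-tight.
\item If $X$ has infinitely many linear isometries, then $G$ is isostatic in $X$ if and only if it is the edge-disjoint union of a spanning $(2,3)$-tight graph and a spanning tree.
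\end{enumerate}
In each case $G$ is rigid in $X$ if and only if it has a spanning subgraph of the stated kind, and then almost every placement of $G$ is infinitesimally rigid.
\end{theorem}

\proof
By analyticity, a linear field which is tangent at one point belongs to $\fg$. So in case $(i)$ every positively curved point satisfies the hypothesis of Theorem~\ref{thm:finite}. In case $(ii)$ Theorem~\ref{thm:rev} applies. Now use \eqref{eq:count}. The last statement holds because the minors of the rigidity matrix are analytic on the connected set of injective placements.
\endproof

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item Rigidity of a graph in $X$ can be decided in polynomial time.
\item The graph $K_6$ is rigid in $X$.
\item If $X$ has finitely many linear isometries, then every $6$-edge-connected graph is rigid in $X$.
\end{enumerate}
\end{corollary}

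\proof
Part $(i)$ follows from the matroid partition algorithm \cite{edm}. The graph $K_6$ is $(3,3)$-tight, and it is also the union of a $6$-cycle and a triangular prism, which is $(2,3)$-tight. This gives $(ii)$. For $(iii)$, a $6$-edge-connected graph has three edge-disjoint spanning trees \cite{nash61}.
\endproof

Dewar, Kitson and Nixon \cite{dkn} conjectured that $K_{2d}$ is rigid in every $d$-dimensional normed space. Part $(ii)$ confirms this for analytic norms when $d=3$.

\subsection{An obstruction in high dimensions.}

The restriction on the dimension in Theorem~\ref{thm:main}$(i)$ cannot simply be dropped.

\begin{proposition}
Let $d\geq15$, and give $\bR^d$ the analytic norm
\[N=(Q_1^2+Q_2^2)^{1/4},\qquad Q_1(x)=\sum_{k=1}^dx_k^2,\qquad Q_2(x)=\sum_{k=1}^dk\,x_k^2.\]
This space has finitely many linear isometries, and there is a $(d,d)$-tight graph which is not rigid in it.
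\end{proposition}

\proof
The function $N$ is a norm because it is the $\ell^4$ combination of two Euclidean norms. Let $A\in\fg$, and let $Q_i'$ be the derivative of $Q_i$ along the field $Ax$. Then $Q_1Q_1'+Q_2Q_2'=0$, so $Q_1'=cQ_2$ and $Q_2'=-cQ_1$ for a real $c$. The coefficients of $x_1^2$ give $2A_{11}=c=-c$. Hence $A$ is skew-symmetric and commutes with $D=\operatorname{diag}(1,\ldots,d)$, and so $A=0$.

Join two disjoint copies of $K_{2d}$ by $d$ edges, fifteen of which form a $K_{3,5}$. The resulting graph is an edge-disjoint union of $d$ spanning trees. In any placement, the edge vectors of the $K_{3,5}$ lie in a subspace $Y$ of dimension at most $7$. Since $\varphi(x)$ is a linear combination of $x$ and $Dx$, their fifteen support functionals lie in $Y+DY$, which has dimension at most $14$. So the functionals of all $d$ joining edges annihilate a common non-zero vector. Translating one copy of $K_{2d}$ by this vector, and fixing the other, is a non-trivial flex.
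\endproof

We do not know the least dimension in which this happens for an analytic norm; it lies between $4$ and $15$. In dimension three, Theorem~\ref{thm:finite} does not cover polyhedral norms, or smooth norms pieced together from patches with different symmetries. We expect the same answer for these.

\begin{conjecture}
In every three-dimensional normed space with finitely many linear isometries, each $(3,3)$-tight graph has a well-positioned isostatic placement.
\end{conjecture}

\end{document}
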